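# Feedback Capacity of the BIBO Channel with a $(d,k)$-RLL Input Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The feedback capacity of the binary-input binary-output (BIBO) channel is known when the input obeys the $(1,\infty)$ runlength-limited (RLL) constraint. We extend this result to $(d,k)$-RLL constraints with $1\le d<k\le\infty$. We derive an upper bound, given by the root of one scalar equation, and prove that it is the capacity if and only if two explicit inequalities hold. The inequalities always hold for $(1,\infty)$. They hold for $(1,k)$ once $k$ reaches an explicit threshold, and on a nonempty open set of channels for every $(d,k)$. We also find the feedback capacity, at all noise levels, of the Z-channel for every such $(d,k)$ and of the S-channel for every $(1,k)$. Finally, for $d\ge2$, we show that no single finite $Q$-graph gives the capacity of the binary symmetric channel at all crossover probabilities.

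## I. Introduction

Suppose that a binary symmetric channel (BSC) with crossover probability $0<\alpha<1/2$ is used with feedback, and that two ones may never be sent in a row. Sabag, Permuter and Kashyap [1] proved that its capacity is

$$\max_p\ \frac{H_2(p)+pH_2\big(\alpha(1-\alpha)/p\big)}{1+p}-H_2(\alpha),$$

and obtained a similar formula for every BIBO channel. The constraints used in recording, such as $(1,3)$, $(1,7)$ and $(2,7)$, also limit the runs of zeros and may require a wider spacing of the ones. These constraints are the subject of this paper. For example, let $p$ be the maximizer above. We will see that the same expression is the feedback capacity under the stricter $(1,k)$ constraint if and only if

$$\Big(1-\frac{\alpha(1-\alpha)}{p}\Big)(1-p)^k\le\alpha(1-\alpha)^k .$$

Feedback capacity under an input constraint is the value of a dynamic program [3], [4]. It can be bounded using $Q$-graphs [7], [8] or test distributions on the outputs [9], [10]. Apart from [1], the published exact solutions for RLL constraints that we know of concern the erasure channel, with the constraints $(1,\infty)$ [2], $(0,k)$ [5] and $(d,\infty)$ [6]. There, every unerased output reveals the input. For a general BIBO channel no output does so, and the state of the dynamic program is a posterior of dimension $k$ (or $d$, if $k=\infty$).

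We work with the law of the outputs instead. By Muroga's device for invertible channels [11], the information rate is the output entropy plus a linear term. We characterize by linear inequalities the output laws that a $(d,k)$-constrained encoder can produce. The encoder that produces them is a posterior matching rule [12], [13] with a deterministic rotation. Our converses use test distributions, as in [9], [10]. The optimal law in our main theorem counts consecutive ones modulo $d+1$, much as the scheme of Rameshwar and Kashyap [6] counts erasures.

In [1], one four-node $Q$-graph solves the problem for all channel parameters, and one would like the same for every $(d,k)$. We prove that this is impossible for $d\ge2$, already for the BSC. The obstruction is a term of order $(1-2\alpha)^{10/3}$ in the capacity. The trade-off behind this exponent is familiar from control with small transaction costs [14].

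Section II defines the problem and Section III states the results. Section IV describes the attainable output laws and the encoder. Section V proves the main theorem, and Section VI treats the Z- and S-channels. Section VII concludes. Two further proofs are in the appendices.

## II. Notation and Problem Definition

Logarithms are to base 2, $H_2$ is the binary entropy, and $\bar x=1-x$. The words $0^i$ and $1^i$ consist of $i$ equal symbols. The channel is memoryless, with $\Pr[Y=1|X=0]=\alpha$ and $\Pr[Y=0|X=1]=\beta$. The outputs may be complemented, and the capacity is zero when $\alpha+\beta=1$, so we assume $\alpha+\beta<1$. The Z-channel has $\alpha=0$ and the S-channel has $\beta=0$.

Throughout, $1\le d<k\le\infty$, $m=d+1$ and $\ell=k+1$. A binary word is *admissible* if any two ones in it are separated by at least $d$ zeros and it does not contain $0^{\ell}$. Conditions involving $k$ are void when $k=\infty$. A feedback code chooses $x_t$ from the message and $y^{t-1}$, and must always produce an admissible word. The supremum of the rates achievable with vanishing error probability is denoted by $C_{d,k}$.

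An *admissible input* of length $n\le\infty$ is a family $p(x_t|x^{t-1},y^{t-1})$ under which $X^n$ is almost surely admissible. Put $\mathcal I_n=\sum_{t\le n}I(X_t;Y_t|Y^{t-1})$, and let $V_n$ be its maximum over admissible inputs. Then

$$C_{d,k}=\lim_{n\to\infty}V_n/n. \tag{1}$$

This is the capacity theorem for strongly connected unifilar channels [4, Theorem 1], with the state of the constraint as the channel state. That theorem fixes the initial state. Doing so does not affect the limit, because a bounded number of inputs determines the state.

Define $A_0$ and $A_1$ by

$$\log A_0=\frac{\alpha H_2(\beta)-\bar\beta H_2(\alpha)}{1-\alpha-\beta},\qquad \log A_1=\frac{\beta H_2(\alpha)-\bar\alpha H_2(\beta)}{1-\alpha-\beta}.$$

They satisfy $\mathbb E[\log A_Y|X=x]=-H(Y|X=x)$ for both $x$. Hence, for every output law $P^*$ that dominates $P_{Y^n}$,

$$\mathcal I_n=H(Y^n)+\mathbb E\sum_{t\le n}\log A_{Y_t}=\mathbb E\Big[\log\frac{\prod_{t\le n}A_{Y_t}}{P^*(Y^n)}\Big]-D(P_{Y^n}\|P^*). \tag{2}$$

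A *$Q$-graph* is a finite strongly connected directed graph in which each node has two outgoing edges, labeled $0$ and $1$. An output law is *carried* by the graph if the conditional probability of the next output depends only on the node reached by the past outputs.

## III. Main Results

### A. Feedback capacity

Let $\alpha>0$ and $r=\bar\beta\alpha^d$. Let $\lambda$ be the positive root of

$$\bar r\log\Big(\frac{A_0}{\lambda}\sum_{j=0}^d\Big(\frac{A_1}{\lambda}\Big)^j\Big)+mr\log\frac{A_1}{\lambda}+H_2(r)=0. \tag{3}$$

The left side decreases strictly from $+\infty$ to $-\infty$, so the root is unique. Set

$$\theta=\frac{A_1}{\lambda},\qquad \kappa=\frac{\bar r}{\sum_{i=0}^d\theta^i},\qquad R_j=1-\kappa\sum_{i=0}^{j-1}\theta^i\quad(0\le j\le m).$$

Thus $1=R_0>R_1>\dots>R_m=r$. Put $p_j=R_{j+1}/R_j$ for $0\le j\le d$.

**Theorem 1 (BIBO capacity).** *For $\alpha>0$ we have $C_{d,k}\le\log\lambda$. Equality holds if and only if*

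$$\alpha\,\bar p_{d-1}(p_0-\alpha)\le\bar\alpha\,p_{d-1}(p_d-\alpha) \tag{4}$$

*and*

$$\bar p_d\,\bar p_0^{\,k}\le\beta\bar\alpha^k. \tag{5}$$

*In that case, under an optimal input, the next output is $1$ with probability $p_j$, where $j$ is the length of the current run of output ones modulo $d+1$.*

The theorem and the next two corollaries are proved in Section V.

**Corollary 1 (The $(1,k)$ constraint).** *Let $d=1$ and $\alpha>0$. Then (4) always holds, and*

$$C_{1,\infty}=\log\lambda=\log\frac{1-p_0}{p_0-\alpha\bar\beta}+\log A_1 .$$

*If $\beta>0$, then $C_{1,k}$ has this value if and only if*

$$k\ge k_0:=\frac{\log(\bar p_1/\beta)}{\log(\bar\alpha/\bar p_0)}.$$

The case $k=\infty$ is the capacity formula of [1]. Numerically, the BSC has $k_0\approx6.5$ at $\alpha=0.05$ and $k_0\approx2.6$ at $\alpha=0.25$. These channels are therefore solved under the $(1,7)$ and $(1,3)$ constraints, respectively.

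**Corollary 2 (Every constraint).** *For each $1\le d<k\le\infty$, the equality $C_{d,k}=\log\lambda$ holds on a nonempty open set of pairs $(\alpha,\beta)$. For $k=\infty$ it also holds for every S-channel with $\alpha$ close enough to $1$.*

Theorem 1 excludes the Z-channel, and (5) fails for the S-channel whenever $k$ is finite. The next two theorems address these channels at all noise levels. They are proved in Section VI.

**Theorem 2 (Z-channel capacity).** *Let $\alpha=0$ and $0<\beta<1$. For $z\in(0,1)$, let $\nu$ be the point of the real interval $[m,\ell]$ nearest to $\log\beta/\log z$, and let $n_j=\min\{j(k-d)+1,\nu\}$. Then $C_{d,k}=-\log z$, where $z$ is the unique zero in $(0,1)$ of*

$$F(z)=\log\frac{z^m}{1-z}+\sum_{j\ge1}\beta^{j-1}\Big[\bar\beta\log(1-z^{n_j})+\beta\max\{m,n_j\}\log z\Big].$$

Since $n_j$ is eventually constant, the series is a finite sum plus a geometric tail.

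**Theorem 3 (S-channel capacity).** *Let $\beta=0$, $0<\alpha<1$ and $2\le k<\infty$. For $z\in(0,1)$ put*

$$f_z(x)=\big[z^{2/\bar\alpha}(z+z^2)\big]^{\alpha}\,(zx+z^2)^{\bar\alpha}.$$

*Then $C_{1,k}=-\log z$, where $z$ is the unique number in $(0,1)$ for which the $(k-1)$-fold iterate of $f_z$ maps $z^2$ to $1$.*

### B. The remaining channels

Even where we have no formula, a weak enough limit on the runs of zeros costs no rate.

**Theorem 4.** *If $\alpha,\beta>0$, then for every $d$ we have $C_{d,k}=C_{d,\infty}$ for all sufficiently large finite $k$.*

The $Q$-graph upper bound of [7] is the supremum of $I(X;Y|Q)$, evaluated in stationarity. The supremum is over the inputs $p(x|s,q)$ for which the constraint state $s$ and the node $q$ have a unique joint stationary law.

**Theorem 5 (The noisy BSC).** *Let $2\le d<k\le\infty$ and $\alpha=\beta=(1-\sigma)/2$.*

*(a) As $\sigma\downarrow0$,*

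$$C_{d,k}=H_2\Big(\alpha+\frac{\sigma}{d+1}\Big)-H_2(\alpha)-\Theta\big(\sigma^{10/3}\big).$$

*(b) Fix any $Q$-graph. For all sufficiently small $\sigma>0$, no admissible input whose output law is carried by the graph achieves $C_{d,k}$, and the upper bound of [7] for this graph is strictly larger than $C_{d,k}$.*

Theorems 4 and 5 are proved in Appendices A and B.

## IV. Output Laws and the Optimal Input

In this section $\alpha>0$. Let $P$ be an output law of length $n\le\infty$, and let $h$ be a history of positive probability. Any input that produces $P$ must send a one after $h$ with probability

$$\delta(h)=\frac{P(1|h)-\alpha}{1-\alpha-\beta}.$$

Let $W(w)$ be the probability of the output word $w$ when only zeros are sent. Define

$$M(w|h)=\frac{P(w|h)}{W(w)},\qquad u(w|h)=M(w|h)\,\delta(hw),\qquad S(w|h)=\sum_{v\preceq w}u(v|h).$$

The sum is over all prefixes of $w$, including the empty word and $w$ itself. We set $u=0$ when $M=0$. With the likelihood ratios $L_0=\beta/\bar\alpha<1<L_1=\bar\beta/\alpha$, we have

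$$M(wy|h)=M(w|h)+(L_y-1)\,u(w|h). \tag{6}$$

**Lemma 1.** *The law $P$ is produced by an admissible input if and only if*

$$\delta(h)\ge0,\qquad S(w|h)\le1\ \text{ for }|w|\le d,\qquad S(w|h)\ge1\ \text{ for }|w|=k, \tag{7}$$

*whenever $P(h)>0$ and $|hw|<n$.*

*Proof.* For necessity, condition on $h$ and run the encoder onward with $w$ supplied as its feedback. For $v\preceq w$, let $q(v)$ be the probability that its first one after $h$ is sent immediately after $v$ is fed back. In the actual system, $q(v)W(v)$ is the conditional probability of sending $|v|$ zeros, receiving $v$, and then sending a one. Hence $u(v|h)\ge q(v)$. Equality holds for $|v|\le d$, since a one must be preceded by $d$ zeros. The numbers $q(v)$ sum to at most $1$, and to exactly $1$ when $|w|=k$. This gives (7).

For sufficiency, write $M_t=P(y^t)/W(y^t)$ and $u_t=M_{t-1}\delta(y^{t-1})$. The encoder draws $\Theta_0$ uniformly from $[0,1)$, sends $X_t=1$ exactly when $\Theta_{t-1}<u_t$, and updates

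$$\Theta_t=\begin{cases}\Theta_{t-1}-u_t,&X_t=0,\\ M_{t-1}-u_t+L_{y_t}\Theta_{t-1},&X_t=1.\end{cases}$$

Suppose that $\Theta_{t-1}$ is uniform on $[0,M_{t-1})$ given $y^{t-1}$. Observing $y_t$ multiplies its density on $[0,u_t)$ by $L_{y_t}$ relative to the rest, and the update stretches this part by the same factor. So $\Theta_t$ is uniform on $[0,M_t)$ given $y^t$. By induction, the output law is $P$.

If $X_t=1$, then (7) gives $\Theta_t\ge M_{t-1}-u_t\ge u_{t+1}+\dots+u_{t+i}$ for $i\le d$, so the next $d$ inputs are zeros. A run of $\ell$ zeros after time $t$ would require $\Theta_t\ge u_{t+1}+\dots+u_{t+\ell}\ge M_t$, which is impossible. ∎

Along a constant word, (6) telescopes. Therefore

$$S(1^d|h)\le1\iff P(1^m|h)\le r,\qquad S(0^k|h)\ge1\iff P(0^\ell|h)\le\beta\bar\alpha^k, \tag{8}$$

and in each equivalence the cases of equality correspond.

**Lemma 2.** *Let $P^*$ be carried by a $Q$-graph and give positive probability to every word. If admissible inputs of lengths $n\to\infty$ satisfy $D(P_{Y^n}\|P^*)=o(n)$, then $P^*$ satisfies (7) at every node.*

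*Proof.* Fix $N$. By the chain rule, there are histories $h_n$ of positive probability after which the law of the next $N$ outputs has divergence $o(1)$ from $P^*(\cdot|h_n)$. Pass to a subsequence on which all $h_n$ lead to the same node. Since $P^*$ is positive, the conditional probabilities after $h_nw$ converge to those of $P^*$ for all $|w|<N$. For large $N$, every inequality in (7), at every node, is thus a limit of inequalities given by Lemma 1. ∎

## V. Proof of Theorem 1

Let $P^*$ be the output law described in the theorem. Its graph has nodes $0,\dots,d$. An output $0$ leads to node $0$, and an output $1$ leads from $j$ to $j+1 \bmod m$. Equivalently, the output is a concatenation of independent phrases with

$$P^*(1^j0)=\kappa\theta^j\quad(0\le j\le d),\qquad P^*(1^m)=r.$$

Equation (3) can be rewritten as

$$\bar r\log\frac{A_0}{\lambda\kappa}+r\log\frac{\theta^m}{r}=0. \tag{9}$$

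### A. Preliminaries

**Lemma 3.** *We have $\theta^m>r$, $\ p_0>\dots>p_d$, $\ p_0>\alpha$ and $\kappa^2\ge\bar\alpha\beta$. Moreover, there is $\epsilon>0$ such that $R_{j+1}=\theta R_j-\epsilon$ for $0\le j\le d$.*

*Proof.* Let $p^*=A_1/(A_0+A_1)$. Then $\log(\bar p^*/p^*)$ is the mean of $\log\bar x-\log x$ over $[\alpha,\bar\beta]$. By concavity, the mean of $\log x$ is at least $\log\sqrt{\alpha\bar\beta}$, and the mean of $\log\bar x$ is at most $\log(1-\frac{\alpha+\bar\beta}2)$. Hence $p^*>\sqrt{\alpha\bar\beta}\ge r^{1/m}$. By symmetry, $\bar p^*\ge\sqrt{\bar\alpha\beta}$.

At the trial value $\lambda=A_1r^{-1/m}$, the left side of (3) equals

$$\bar r\log\frac{A_0r^{1/m}}{A_1(1-r^{1/m})}<0.$$

The root is therefore smaller, which means $\theta^m>r$.

The recursion for $R_j$ holds with $\epsilon=\kappa+\theta-1=(\theta^m-r)/\sum_{i\le d}\theta^i>0$. Thus $p_j=\theta-\epsilon/R_j$ decreases in $j$. Since $\prod_jp_j=r>\alpha^m$, we get $p_0>\alpha$.

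Finally, (9) gives $\kappa>A_0/\lambda$, and $\epsilon>0$ gives $\kappa>1-A_1/\lambda$. One of these two lower bounds is at least $\bar p^*$, according to whether or not $\lambda\le A_0+A_1$. ∎

### B. The upper bound

Take any admissible input and parse its output into the phrases above. For a phrase $w$, put

$$g(w)=-\log P^*(w)+\sum_i\log(A_{w_i}/\lambda).$$

Then $g(1^j0)=\log(A_0/(\lambda\kappa))$ for all $j$, and $g(1^m)=\log(\theta^m/r)$. By (9),

$$g(w)=\mu\big(\mathbf 1\{w=1^m\}-r\big),\qquad \mu=\frac{\log(\theta^m/r)}{\bar r}>0 .$$

Whether a phrase starts at time $t$ is determined by $Y^{t-1}$. If it does and $t\le n-d$, then $\mathbb E[g|Y^{t-1}]\le0$ by (8). The symbols not covered by these phrases contribute $O(1)$, so (2) yields

$$\mathcal I_n\le n\log\lambda-D(P_{Y^n}\|P^*)+O(1). \tag{10}$$

Hence $C_{d,k}\le\log\lambda$. If the output law is $P^*$, the same calculation gives $\mathcal I_n=n\log\lambda+O(1)$. By (10) and Lemmas 1 and 2, we conclude that $C_{d,k}=\log\lambda$ if and only if $P^*$ satisfies (7).

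### C. Reduction to two inequalities

We write a node $j$ in place of a history leading to it. Extend $R$ by $R_{i+m}=rR_i$, and put $x_i=R_{i+1}-\alpha R_i$. For $0\le j\le d$ and $0\le i<d$, direct substitution gives

$$u(01^i|j)\le u(1^{i+1}|j)\iff\alpha\kappa\theta^jx_i\le\bar\alpha x_{j+1+i}. \tag{11}$$

Condition (4) is the case $j=d-1$, $i=0$. Also, $P^*(1^m|j)=r$ at every node, so $S(1^d|j)=1$.

*Necessity.* If (7) holds, then $S(1^{d-1}0|0)\le1=S(1^d|0)$. The two sums differ only in their last terms, and comparing these gives (4). Condition (5) is (8) at node $d$.

*Sufficiency.* Assume (4) and (5). We first prove all the inequalities (11). By Lemma 3, $x_{i+1}-\theta x_i=-\bar\alpha\epsilon$ for $i<d$. Hence $b_i=x_i/\theta^i$ decreases on $0\le i\le d$. Condition (4) reads

$$\alpha\kappa b_0\le\bar\alpha\theta b_d .$$

As $b_0=p_0-\alpha>0$, all $b_i$ are positive. Thus $p_j>\alpha$ and $\delta(j)>0$ for every $j$. There are two cases.

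- If $j+1+i\le d$, then (11) reads $\alpha\kappa b_i\le\bar\alpha\theta b_{j+1+i}$. This follows from (4) and monotonicity.
- Otherwise, put $i'=i+j-d\in[0,i]$. Then (11) reads $\alpha\kappa\theta^db_i\le\bar\alpha rb_{i'}$. This holds because $b_i\le b_{i'}$ and $\bar\alpha r-\alpha\kappa\theta^d=x_d>0$.

We have $u(vw|h)=M(v|h)u(w|hv)$. So, by (11), changing the last zero in a word of length at most $d$ into a one cannot decrease $u$. Repeating this step gives $u(w|j)\le u(1^{|w|}|j)$. Therefore $S(w|j)\le S(1^d|j)=1$ for $|w|\le d$.

Next we show that $u(w|j)\ge u(0^{|w|}|j)$ for nonempty words of any length. By (11) with $i=0$, we may assume that $w$ ends in $0$, so that $u(w|j)=M(w|j)\delta(0)$. Each factor of $M(w|j)$ has the form $p_i/\alpha>1$ or $\bar p_i/\bar\alpha<1$. The first factor is at least $\bar p_j/\bar\alpha$, and the others are at least $\bar p_0/\bar\alpha$. These are exactly the factors for the all-zero word.

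Thus $S(w|j)\ge S(0^k|j)$ for $|w|=k$. The latter is at least $1$ by (5), (8) and $\bar p_j\le\bar p_d$. This proves (7) and the theorem. ∎

*Proof of Corollary 1.* For $d=1$ we have $p_0p_1=\alpha\bar\beta$ and $\bar p_0=\kappa$. Condition (4) becomes $\kappa(\bar\alpha-\kappa)\le\bar\alpha(\kappa-\beta)$, that is, $\kappa^2\ge\bar\alpha\beta$. This holds by Lemma 3. The expression for $\log\lambda$ follows from $\theta=P^*(10)/P^*(0)=(p_0-r)/\bar p_0$. Condition (5) is $k\ge k_0$. ∎

*Proof of Corollary 2.* Fix $\rho\in[0,1)$, put $\beta=\rho\bar\alpha$, and let $\bar\alpha\to0$. Since $H_2(x)/x$ decreases, $A_1\le1$. Since $\lambda\ge1$ by Theorem 1, we have $\theta\le1$. Hence

$$1\le\bar p_{j+1}/\bar p_j=\theta/p_j\le1/r\to1 .$$

Together with $\prod_jp_j=1-(d+\rho)\bar\alpha+O(\bar\alpha^2)$, this gives $\bar p_j/\bar\alpha\to\eta:=(d+\rho)/m<1$ for every $j$.

The ratio of the left side of (4) to its positive right side tends to $\eta$, so (4) eventually holds strictly. So does (5) if $\eta^{\ell}<\rho$. Because $\ell>m$, this is true for $\rho$ slightly below $1$. Strict inequalities persist in a neighborhood. The choice $\rho=0$ gives the claim about the S-channel. ∎

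## VI. The Z- and S-Channels

### A. Proof of Theorem 2

The function $F$ is continuous and tends to $-\infty$ as $z\to0$. The function $x\mapsto\bar\beta\log(1-z^x)+\beta\max\{m,x\}\log z$ is nondecreasing on $[2,\nu]$, and $2\le n_j\le\nu$. Hence $F(z)\ge\log(1+z)+(m/\bar\beta)\log z$, which is positive near $1$. So $F$ has a zero $z$. We show that any zero satisfies $C_{d,k}=-\log z$, which also proves uniqueness.

Put $a_1=m$ and $a_{j+1}=a_j+\max\{m,n_j\}$. Define

$$B_j=[a_j,a_j+n_j),\qquad c_j=\frac{\bar\beta\beta^{j-1}(1-z)}{z^{a_j}(1-z^{n_j})}.$$

Then

$$\frac{c_{j+1}}{c_j}=\frac{\beta}{z^{\max\{m,n_j\}}}\cdot\frac{1-z^{n_j}}{1-z^{n_{j+1}}}. \tag{12}$$

Let $c(x)=c_j$ for $x\in B_j$, and $c(x)=0$ outside these intervals.

The function $c$ is constant on $[t,t+1)$ for every integer $t$. This is clear if $\nu$ is an integer. Otherwise $z^\nu=\beta$. If $N$ is then the first index with $n_N=\nu$, all endpoints up to $a_N$ are integers, and $c=c_N$ on $[a_N,\infty)$ by (12).

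Let $K$ be geometric, with $\Pr[K=j]=\bar\beta\beta^{j-1}$. Here $A_0=1$ and $-\log A_1=H_2(\beta)/\bar\beta=H(K)$. Therefore

$$\mathbb E[-\log c_K]=H(K)+F(z)=-\log A_1. \tag{13}$$

*Achievability.* At time $0$ and after each received one, the encoder restarts its clock, draws $U$ uniformly from $[0,1)$, and computes

$$Z_j=a_j+\log_z(1-U+Uz^{n_j}).$$

It sends ones at the times $\lfloor Z_1\rfloor,\lfloor Z_2\rfloor,\dots$ until a one is received.

We have $m\le Z_1<\ell+1$ and

$$m\le Z_{j+1}-Z_j\le\max\{m,n_j\}+n_{j+1}-n_j\le\ell .$$

The last step uses $n_{j+1}\le\ell$ and $n_{j+1}-n_j\le k-d$. Taking integer parts preserves these bounds, so the input is admissible.

The variable $Z_j$ has density proportional to $z^x$ on $B_j$. The gaps between received ones are independent copies of $T=\lfloor Z_K\rfloor$, whose law is $P^*(t)=c(t)z^t$. Since $c(T)=c_K$, equation (13) gives $H(T)+\log A_1=-\mathbb E[T]\log z$. The output is a renewal process with entropy rate $H(T)/\mathbb E[T]$, so by (2) the information rate is $-\log z$.

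*Converse.* We first show that

$$c(t)\ge c_j\quad\text{for all integers }t\in[jm,j\ell]. \tag{14}$$

Suppose that $z^m\le\beta$. Then $\nu=m$ and $a_i=im$. With $i=\lfloor t/m\rfloor\ge j$, we have $t-im\le\min\{m-1,i(k-d)\}$, so $t\in B_i$. If $i>j$, then $j(k-d)\ge m$. In that case $n_j=n_{j+1}=\dots=m$, and (12) gives $c_i\ge c_j$.

Suppose instead that $z^m>\beta$. Then $z^\nu\ge\beta$, so $c_i$ is nonincreasing by (12). Let $N\le\infty$ be the first index with $z^{n_N}=\beta$. Then $c$ is constant on $[a_N,\infty)$. This settles the case $N=1$, which includes $k=\infty$. Otherwise, induction gives

$$a_i=\max\{im,(i-1)\ell+1\}\quad(i\le N),\qquad a_i+n_i=i\ell+1\quad(i<N).$$

Take $i=\lceil t/\ell\rceil\le j$. Then $t\in B_i$ if $i<N$, and $t\ge a_N$ if $i\ge N$. In both cases $c(t)=c_i\ge c_j$. This proves (14).

Now take an admissible input of length $n$, and continue it by sending ones as early as the constraint allows. Let $\tau_0<\tau_1<\cdots$ be the times of the received ones, and put $T_i=\tau_i-\tau_{i-1}$. Let $K_i$ be the number of ones sent in $(\tau_{i-1},\tau_i]$. Given the past up to $\tau_{i-1}$, the variable $K_i$ has the law of $K$. The constraint gives $mK_i\le T_i\le\ell K_i$.

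Let $J$ be the number of ones in $Y^n$, so that $i\le J$ exactly when $\tau_{i-1}\le n$. The word $Y^n$ is determined by $\min\{\tau_0,n+1\}$ and $(T_1,\dots,T_J)$. For a given $\tau_0$, these sequences form a prefix-free set. By (14) and (13),

$$H(Y^n)\le\log(n+1)-\mathbb E\sum_{i\le J}\log P^*(T_i)\le\log(n+1)-(\log z)\,\mathbb E\sum_{i\le J}T_i-\mathbb E[J]\log A_1 .$$

Since $\mathbb E\sum_{i\le J}T_i\le n+m/\bar\beta$, equation (2) gives $\mathcal I_n\le-n\log z+O(\log n)$. ∎

### B. Proof of Theorem 3

The iterate in the theorem increases continuously and strictly with $z$, from $0$ at $z=0$ to a value above $1$ at $z=1$. So $z$ exists and is unique.

Put $x_k=z^2$ and $x_j=f_z(x_{j+1})$ for $0\le j<k$. Since $f_z$ is increasing and $x_1=1>x_k$, we have $x_0>x_1>\dots>x_k$. Also $x_0=z^{2\alpha/\bar\alpha}(z+z^2)$, so

$$x_j=(z^2x_0)^\alpha(zx_{j+1}+z^2)^{\bar\alpha}\quad(j<k),\qquad z+z^2>1. \tag{15}$$

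Let $\delta_j=z/(x_{j+1}+z)$ for $j<k$, and let $\delta_k=1$. These numbers increase with $j$.

Parse the output into the phrases $0$, $10$ and $11$, and keep a state $j\in\{0,\dots,k\}$, initially $0$. From a state $j<k$, the three phrases lead to the states $j+1$, $1$ and $0$, respectively. From state $k$, both $10$ and $11$ lead to state $1$.

In state $j$ the last $j$ inputs are certainly zeros. Indeed, an output $0$ certifies an input $0$, and in state $k$ the constraint forces the inputs $10$. In particular, the phrase $0$ cannot occur in state $k$. Define $P^*$ by

$$P^*(0|j)=\bar\alpha\bar\delta_j,\qquad P^*(10|j)=\bar\alpha\delta_j,\qquad P^*(11|j)=\alpha .$$

*Converse.* Here $A_1=1$ and $A_0=\bar\alpha\alpha^{\alpha/\bar\alpha}$. For a phrase $w$ leading from $j$ to $j'$, put

$$g_j(w)=\log\frac{z^{|w|}x_{j'}\prod_iA_{w_i}}{x_jP^*(w|j)}.$$

For $j<k$, equation (15) gives $g_j(0)=g_j(10)$ and $\bar\alpha g_j(0)+\alpha g_j(11)=0$. Moreover,

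$$g_j(11)-g_j(0)=\log\frac{\alpha^{-1/\bar\alpha}zx_0}{x_{j+1}+z}\ge\log\frac{e}{1+1/z}>0,$$

because $\alpha^{-1/\bar\alpha}\ge e$ and $1/z<(1+\sqrt5)/2$.

By (8), the phrase $11$ has conditional probability at most $\alpha$. So $g_j$ has nonpositive conditional mean. In state $k$ the phrase law is forced, and the mean of $g_k$ is zero. The factors $x_{j'}/x_j$ telescope, and (2) gives $\mathcal I_n\le-n\log z+O(1)$. Equality holds up to $O(1)$ when the output law is $P^*$.

*Achievability.* We check (7) for $P^*$. Let $q_j=\alpha+\bar\alpha\delta_j$. The next output is $1$ with probability $q_j$ at the start of a phrase in state $j$, and with probability $\alpha/q_j$ in its middle. Hence $0\le\delta(h)\le1$ everywhere, and

$$S(0|h)=\delta(h)+(1-\delta(h))\delta(h0)\le1 .$$

The probability $P^*(11|h)$ is one of $\alpha$, $\alpha q_0/q_j$ and $\alpha q_1$. Each is at most $\alpha$, so $S(1|h)\le1$, with equality at the start of a phrase.

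By (6), $M(v|h)$ is at least $1$ minus the sum of $u(\cdot|h)$ over the proper prefixes of $v$. Hence $S(w|hv)\ge1$ implies $S(vw|h)\ge1$. It follows that $S(w|h)\ge1$ whenever $w$ reaches state $k$ or contains a $1$ at the start of a phrase.

For $|w|=k$, the only other case is $w=10^{k-1}$, with $h$ in the middle of a phrase begun in a state $j<k$. Then

$$S(w|h)=\frac{\alpha\bar\delta_j+1-\prod_{i<k}\bar\delta_i}{q_j}\ge\frac{\alpha\bar\delta_j+\delta_j}{q_j}=1 .$$

Lemma 1 now provides an admissible input with output law $P^*$. ∎

## VII. Summary and Concluding Remarks

The capacity formula of [1] belongs to a family of formulas indexed by $d$, and (4) and (5) describe exactly where each member is the $(d,k)$ capacity. The Z-channel is solved for all $1\le d<k$, and the S-channel for $d=1$ and all $k$.

We have not found the capacity for the remaining parameters. These include the BSC with $d\ge2$, and the BSC with $d=1$ and $k<k_0$. For $d\ge2$, Theorem 5 shows that a full solution cannot rest on one finite $Q$-graph. It leaves open whether each individual BSC is solved by some finite graph whose size depends on the noise.

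## Appendix A: Proof of Theorem 4

In this appendix $V_n$ refers to the $(d,\infty)$ constraint, with $V_n=0$ for $n\le0$. Let $C_0>0$ be the unconstrained capacity and $\gamma>0$ the smallest transition probability. Truncation gives $V_{s-d}\ge V_s-d$. Sending one symbol followed by $d$ zeros gives $V_s\ge V_{s-m}+C_0$ for $s\ge m$.

Take an optimal input of length $n$ and a history $h$ with $s$ steps remaining. Let $\eta$ be the conditional probability of a one among the last $d$ inputs. The conditional information over the remaining steps is at most $H_2(\delta(h))+V_{s-1}$.

The encoder could instead start an optimal input of length $s$ if its last $d$ inputs are zeros. Otherwise it could send $d$ zeros and then start one of length $s-d$. Since (2) is concave in the output law, this would earn at least $V_s-d\eta$. By optimality,

$$V_s-V_{s-1}\le H_2(\delta(h))+d\eta .$$

If $\delta\le\varepsilon$ at each of the $d$ preceding times, Bayes' rule gives $\eta\le d\varepsilon\gamma^{-d}$. Choose $0<\varepsilon<1/2$ with $m\big(H_2(\varepsilon)+d^2\varepsilon\gamma^{-d}\big)<C_0$. Then no output path has $\delta\le\varepsilon$ at $2m$ consecutive times, for otherwise $V_s-V_{s-m}<C_0$ for some $s\ge m$.

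Suppose that $S(w|h)<1$ for some $|w|=k$. By (6), $M(v|h)\ge L_0$ for all $v\preceq w$. Thus $S(w|h)\ge L_0\varepsilon\lfloor\ell/(2m)\rfloor$. This is a contradiction once $k$ exceeds a bound independent of $n$. For such $k$, Lemma 1 produces the same output law from a $(d,k)$-admissible input. By (2), this input also earns $V_n$. ∎

## Appendix B: Proof of Theorem 5

Write $\delta_t=\Pr[X_t=1|Y^{t-1}]$, and let $\langle\cdot\rangle$ denote the time average of an expectation. For fixed $\sigma$ we let $n\to\infty$, passing to subsequences as needed. Implied constants depend only on $d$, and in part 3 also on the graph.

Let $N_t=1-(X_t+\dots+X_{t+d})\in\{0,1\}$, so that $\langle N_t\rangle=1-m\langle\delta_t\rangle$. The function $I(\delta)=H_2(\alpha+\sigma\delta)-H_2(\alpha)$ satisfies $-I''\asymp\sigma^2$ and $I'(1/2)=0$. As $m\ge3$, it follows that $I'(1/m)\asymp\sigma^2$. Taylor's formula gives

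$$I(1/m)-\langle I(\delta_t)\rangle\asymp\sigma^2\Lambda,\qquad \Lambda:=\langle N_t\rangle+\langle(\delta_t-1/m)^2\rangle . \tag{16}$$

Put $s=\lceil\sigma^{-2/3}\rceil$.

**1) Every admissible input has $\Lambda=\Omega(\sigma^{4/3})$.** Let $\xi_t=\mathbb E[X_t|Y^{t+d}]-\delta_t$. Since $X_{t+m}-X_t=N_t-N_{t+1}$,

$$\delta_{t+m}-\delta_t=\xi_t+\mathbb E[N_t-N_{t+1}|Y^{t+d}]. \tag{17}$$

The variables $\xi_t,\xi_{t+m},\dots$ are martingale differences. They are $O(\sigma)$, because any $m$ outputs have probability in $[\alpha^m,\bar\alpha^m]$ given the past and the current input. Conditioning on $Y^t$ alone gives

$$\mathbb E\xi_t^2\ge4\sigma^2\,\mathbb E[\delta_t^2\bar\delta_t^2].$$

We may assume that $\Lambda$ is below a small constant, so that $\langle\delta_t^2\bar\delta_t^2\rangle=\Omega(1)$. The sum $\Xi_t=\sum_{j=0}^{s-1}\xi_{t+jm}$ then has $\langle\Xi_t^2\rangle=\Omega(\sigma^2s)$. Azuma's inequality gives $\langle\Xi_t^4\rangle=O(\sigma^4s^2)$. By Hölder's inequality, $\langle|\Xi_t|\rangle=\Omega(\sigma\sqrt s)$.

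On the other hand, summing (17) gives $\langle|\Xi_t|\rangle\le2\sqrt\Lambda+2s\Lambda$. Hence $\Lambda=\Omega(\sigma^{4/3})$.

**2) Some admissible input has $\Lambda=O(\sigma^{4/3})$.** We specify the numbers $u_t$ used in the proof of Lemma 1. Put

$$v_t=L_{y_{t-m}}u_{t-m},\qquad G_t=M_{t-m}-(u_{t-d}+\dots+u_t).$$

The upper inequalities in (7) say that $G_t\ge0$. By (6),

$$G_t=G_{t-1}+v_t-u_t. \tag{18}$$

Divide time into frames of length $m$, and the frames into groups of $s$. All the $v_t$ of a frame are known when it begins. In the very first frame take $u_t=1/m$. Afterwards use these rules:

- In frames $2,\dots,s-1$ of a group, take $u_t=v_t$.
- In frame $s$, let every $u_t$ equal the smallest $v_t$ of the frame.
- In frame $1$, take $u_t=v_t+G/m$, where $G$ is the value of $G_t$ at the end of the previous frame.

By (18), $G_t\ge0$ always, and $G_t=0$ at the ends of frames $1,\dots,s-1$.

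Let $\pi_t$ be $u_t$ divided by the value of $M$ just before its frame. Then $\delta_t=\pi_t(1+O(\sigma))$ and $\mathbb E\delta_t=\mathbb E\pi_t$. The $\pi_t$ sum to $1$ in each of the frames $1,\dots,s-1$. In frame $1$ they equal $1/m+O(\sigma)$. From one frame to the next, each takes a martingale step of size $O(\sigma)$, and in frame $s$ they are then replaced by their minimum.

Consequently $\delta_t=1/m+O(\sigma s)$ on every path. For small $\sigma$, any $m+1$ consecutive times therefore give $S\ge1$, and the input is admissible by Lemma 1. Also $\mathbb E(\delta_t-1/m)^2=O(\sigma^2s)$. The expected number of ones is $1$ in every frame except frame $s$, where it is $1-O(\sigma\sqrt s)$. Thus

$$\Lambda=O(\sigma^2s+\sigma/\sqrt s)=O(\sigma^{4/3}).$$

With part 1 and (16), this proves (a).

**3) A fixed graph fails.** Suppose that a capacity-achieving output law is carried by the graph. Then $\Lambda=O(\sigma^{4/3})$. For $\sigma\le1/2$, the stationary probabilities of the nodes are bounded below. The proof of Lemma 1 shows that

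$$\mathbb E[N_t|Y^{t-1}=h]=\sum_{|w|=d}W(w)\big(1-S(w|h)\big).$$

Hence $\delta_t=1/m+O(\sigma^{2/3})$ and $G_t/M_{t-m}=O(\sigma^{4/3})$ on every path. By (18),

$$u_{t+m}=L_{y_t}u_t\big(1+O(\sigma^{4/3})\big).$$

Follow the periodic output $10^d10^d\cdots$ and consider $u_t/u_{t+1}$ at the times with $y_t=1$. In each period this ratio is multiplied by $(L_1/L_0)(1+O(\sigma^{4/3}))=1+4\sigma+o(\sigma)$. For small $\sigma$ it therefore takes infinitely many values. But it is a function of the node at time $t-1$, a contradiction.

Finally, suppose that the upper bound of [7] is at most $C_{d,k}$. Take optimal inputs of lengths $n\to\infty$. Let $\omega$ be a limit of the time-averaged laws of the constraint state, the node and the input. This law is stationary.

The graph of state–node pairs is strongly connected, since the channel is positive and the constraint graph is strongly connected and aperiodic. Mix $\omega$ with a small multiple of the stationary law of an input that uses all allowed symbols. The mixture is one of the laws in the bound, so by continuity $I_\omega(X;Y|Q)\le C_{d,k}$.

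Let $P^*$ be carried by the graph, with $P^*(1|q)=\omega(Y=1|Q=q)$. By (2),

$$C_{d,k}=I_\omega(X;Y|Q)-\lim\tfrac1nD(P_{Y^n}\|P^*).$$

The limit must therefore be zero. By Lemmas 2 and 1, an admissible input produces $P^*$, and its rate is $I_\omega(X;Y|Q)=C_{d,k}$. This contradicts the first assertion of (b). ∎

## References

[1] O. Sabag, H. H. Permuter and N. Kashyap, "Feedback capacity and coding for the BIBO channel with a no-repeated-ones input constraint," *IEEE Trans. Inf. Theory*, 2018; arXiv:1701.06174.

[2] O. Sabag, H. H. Permuter and N. Kashyap, "The feedback capacity of the binary erasure channel with a no-consecutive-ones input constraint," *IEEE Trans. Inf. Theory*, vol. 62, no. 1, 2016.

[3] S. Yang, A. Kavčić and S. Tatikonda, "Feedback capacity of finite-state machine channels," *IEEE Trans. Inf. Theory*, vol. 51, no. 3, 2005.

[4] H. Permuter, P. Cuff, B. Van Roy and T. Weissman, "Capacity of the trapdoor channel with feedback," *IEEE Trans. Inf. Theory*, vol. 54, no. 7, 2008.

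[5] O. Peled, O. Sabag and H. H. Permuter, "Feedback capacity and coding for the $(0,k)$-RLL input-constrained BEC," arXiv:1712.02690.

[6] V. A. Rameshwar and N. Kashyap, "A feedback capacity-achieving coding scheme for the $(d,\infty)$-RLL input-constrained binary erasure channel," arXiv:2204.06780.

[7] O. Sabag, H. H. Permuter and H. D. Pfister, "A single-letter upper bound on the feedback capacity of unifilar finite-state channels," arXiv:1604.01878.

[8] O. Sabag, B. Huleihel and H. H. Permuter, "Graph-based encoders and their performance for finite-state channels with feedback," arXiv:1907.08063.

[9] A. Thangaraj, "Dual capacity upper bounds for noisy runlength constrained channels," arXiv:1609.00189.

[10] B. Huleihel, O. Sabag,ibid. Z. Aharoni and H. H. Permuter, "The duality upper bound for finite-state channels with feedback," arXiv:2401.05102.

[11] S. Muroga, "On the capacity of a discrete channel. I," *J. Phys. Soc. Japan*, vol. 8, 1953.

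[12] M. Horstein, "Sequential transmission using noiseless feedback," *IEEE Trans. Inf. Theory*, vol. 9, no. 3, 1963.

[13] O. Shayevitz and M. Feder, "Optimal feedback communication via posterior matching," *IEEE Trans. Inf. Theory*, vol. 57, no. 3, 2011.

[14] L. C. G. Rogers, "Why is the effect of proportional transaction costs $O(\delta^{2/3})$?," in *Mathematics of Finance*, Contemp. Math., vol. 351, 2004.
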